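# On the Closed Gaps of Complex Lamé Operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We locate the closed spectral gaps of the Lamé operator
$$L=-\frac{d^2}{dx^2}+m(m+1)\omega^2\wp(\omega x+z_0)$$
for an arbitrary period lattice. We prove that they all lie on the infinite spectral arc, for every $m\in\mathbb N$, if and only if the half-period $\omega$ is shortest in its class modulo the lattice. For any other half-period, the number of closed gaps on bounded components of the spectrum grows linearly in $m$, and we find the exact rate. We also prove a conjecture of Haese-Hill, Hallnäs and Veselov on the intersection of the spectral arcs for $m=1$.

## 1 Introduction

Let $\wp$ be the Weierstrass function of a lattice $\mathcal L$, and let $\gamma=2\omega$ be a primitive vector of $\mathcal L$. Consider the operator $L$ above in $L^2(\mathbb R)$, with $z_0$ chosen so that the potential is regular. Let $\Delta(\lambda)$ be the trace of the shift $z\mapsto z+\gamma$ on the solutions of
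$$-\psi''+m(m+1)\wp(z)\psi=\lambda\psi. \tag{1.1}$$
By Rofe-Beketov [19], the spectrum of $L$ is $\omega^2\sigma$, where $\sigma=\Delta^{-1}([-2,2])$. We drop the factor $\omega^2$ from now on. Gesztesy and Weikard [11] showed that $\sigma$ is a finite union of analytic arcs, exactly one of which is unbounded. A point $\lambda$ is a *closed gap* if all solutions of (1.1) are $\gamma$-periodic, or all are $\gamma$-antiperiodic.

When $\mathcal L$ is rectangular and $\gamma$ is a side of the rectangle, we have Ince's real operator with $m$ open gaps [14]. Haese-Hill, Hallnäs and Veselov [12, Theorem 2.1] proved that these are the first $m$ gaps, so that every closed gap lies in the infinite band. They obtained the complex analogue for $m=1$, when $\gamma$ is a diagonal of a period rectangle or rhombus [12, Theorem 3.6, Proposition 3.9].

Chen, Fu and Lin [3] extended the real result to Darboux–Treibich–Verdier potentials on rectangular lattices. For rhombic lattices, the complex spectrum was described for $m=2$ in [2] and partly for $m=3$ by Fu [10]. Chen and Lin [5] studied cusps, that is, endpoints where at least three semi-arcs meet. They gave a criterion in terms of monodromy and described the lattices with a cusp for $m=2$. We know of no earlier result on the position of the closed gaps of the complex operator for general $m$.

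Call $\omega$ *minimal* if $|\omega|\le|\omega+\Omega|$ for all $\Omega\in\mathcal L$. Every lattice has generators $\delta_1,\delta_2,\delta_3$ with $\delta_1+\delta_2+\delta_3=0$ that are the sides of a non-obtuse triangle. If $\mathcal L$ is not rectangular, the triangle is acute and the minimal half-periods are $\pm\delta_j/2$. If $\mathcal L$ is rectangular, they are the halves of the sides and of both diagonals (see [7]). For $\gamma=1$ and $\mathcal L=\mathbb Z+\tau\mathbb Z$, minimality means that $\tau$ belongs to
$$\mathcal D=\{\tau:\ \operatorname{Im}\tau>0,\ |\tau-k-\tfrac12|\ge\tfrac12\ \text{ for all }k\in\mathbb Z\}.$$

Our first result, Theorem 3.1, says that for a minimal half-period of *any* lattice, and for *every* $m$, all closed gaps are simple and lie on the infinite arc.

Our second result, Theorem 4.1, shows that this range of half-periods is optimal. Let $N_m$ be the number of closed gaps on bounded components of $\sigma$, counted with multiplicity. Then
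$$\lim_{m\to\infty}\frac{N_m}{m}=\sum_{j=1}^3\alpha_j\max\big(|\gamma\wedge\delta_j|-1,\,0\big). \tag{1.2}$$
Here $\wedge$ is the intersection form on $\mathcal L$. The $\alpha_j$ are the equilibrium measures of the three arcs of the continuum of least capacity containing the points $e_j=\wp(\delta_j/2)$. The limit is positive whenever $\omega$ is not minimal. In particular, the rectangular theorem of [12] holds for all $m$, while the rhombic one fails for large $m$ along the longer diagonal.

Finally, Theorem 5.1 proves the conjecture of [12, Remark 3.8].

Section 3 uses the correspondence between unitary monodromy and spherical metrics, developed by Chai, Lin and Wang [1] (see [6] for recent results). The families of spherical tori appearing there are those of Eremenko, Mondello and Panov [9]. The quadratic differentials of Section 4 were used by Shapiro, Takemura and Tater [20] and by Martínez-Finkelshtein and Rakhmanov [16] to find the limiting distribution of the spectral endpoints.

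## 2 Monodromy and closed gaps

Unless stated otherwise, we rescale so that $\gamma=1$ and $\mathcal L=\mathbb Z+\tau\mathbb Z$.

All solutions of (1.1) are meromorphic. There is a basis
$$c=z^{-m}(1+O(z^2)),\qquad s=z^{m+1}(1+O(z^2)),$$
with one function even and the other odd, depending holomorphically on $(\tau,\lambda)$. The shift $M_\delta$ by $\delta\in\mathcal L$ has determinant one, and the reflection $z\mapsto-z$ conjugates it to its inverse. Hence
$$c(z+\delta)=A_\delta c(z)+B_\delta s(z),\qquad s(z+\delta)=D_\delta c(z)+A_\delta s(z),\qquad \Delta=2A_1 .$$

The functions $D_1$ and $D_\tau$ have no common zero, since otherwise $s'/s$ would be an elliptic function with only positive residues. As the shifts commute, $B_\delta D_{\delta'}=B_{\delta'}D_\delta$. So there is a holomorphic function $R(\tau,\lambda)$ with
$$B_\delta=RD_\delta,\qquad A_\delta^2-1=RD_\delta^2. \tag{2.1}$$
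The functions $\psi_\pm=c\pm\sqrt R\,s$ are Hermite's solutions. Their multipliers are $\rho_\delta^{\pm1}$, where $\rho_\delta=A_\delta+\sqrt R\,D_\delta$. Up to a constant factor, $R$ is the square of their Wronskian, which is the classical spectral polynomial. It has degree $2m+1$ in $\lambda$ and a constant leading coefficient [1].

By (2.1), the closed gaps are the zeros of $D_1$, and we count them with their multiplicities as such. We have the standard estimate
$$A_1(\lambda)=\cos\sqrt\lambda+O\big(|\lambda|^{-1/2}e^{|\operatorname{Im}\sqrt\lambda|}\big), \tag{2.2}$$
locally uniformly in $\tau$. By Rouché's theorem, $A_1^2-1$ has $2N+1$ zeros in the disc $|\lambda|<\pi^2(N+\frac12)^2$ for large $N$. Therefore
$$\#\{\text{closed gaps with }|\lambda|<\pi^2(N+\tfrac12)^2\}=N-m. \tag{2.3}$$

We call $\lambda$ *unitary* if $R(\lambda)\ne0$ and $|\rho_\delta|=1$ for all $\delta\in\mathcal L$. The first assertion of the next lemma, and the idea of comparing two real spectra, are due to Chen and Lin [4].

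**Lemma 2.1.** *For a rectangular lattice no $\lambda$ is unitary. Moreover, $D_\Omega\neq0$ at the roots of $R$ for every non-zero $\Omega\in\mathcal L$.*

*Proof.* Rotate the lattice so that its sides are $\delta\in\mathbb R$ and $\delta'\in i\mathbb R$. Then $2A_\delta$ and $2A_{\delta'}$ are discriminants of real Hill operators, the second in the variable $-\lambda$. So both spectra are unions of real intervals, and the zeros of $A_\delta^2-1$ and $A_{\delta'}^2-1$ are at most double.

For real $\lambda$, $D_\delta$ is real and, by parity, $D_{\delta'}$ is imaginary. By (2.1), $R\le0$ on the first spectrum and $R\ge0$ on the second. This excludes unitary points.

At a root of $R$ neither $D_\delta$ nor $D_{\delta'}$ vanishes, since (2.1) would then give a zero of order at least three. The map $\Omega\mapsto D_\Omega/A_\Omega$ is additive at such a root. It takes a non-zero real value at $\delta$ and a non-zero imaginary value at $\delta'$, so it is injective. ∎

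## 3 Closed gaps for minimal half-periods

**Theorem 3.1.** *Let $\omega$ be a minimal half-period of an arbitrary lattice, and let $m\in\mathbb N$. Then $\sigma$ contains a simple regular analytic arc $\lambda(t)$, $t\ge m+1$, tending to infinity, with*
$$\Delta(\lambda(t))=2\cos\pi t .$$
*This arc contains no root of $R$ and no branching point of $\sigma$. The closed gaps are exactly the points $\lambda(m+1),\lambda(m+2),\dots$, and all of them are simple.*

We shall attach to the points of $\sigma$ a real number $\ell$, which replaces the oscillation count of the real theory. For $R(\lambda)\neq0$ put $f=\psi_+/\psi_-$. Then
$$f(z+\delta)=\rho_\delta^2f(z),\qquad f(-z)=1/f(z),\qquad f(z)=1+2\sqrt R\,z^{2m+1}+\cdots,$$
and $f$ is locally injective outside $\mathcal L$. In particular $f(\delta/2)^2=\rho_\delta^2$, so $|f(\omega)|=1$ for $\lambda\in\sigma$.

Let $\lambda\in\sigma$ with $R(\lambda)\ne0$. Follow the curve $|f|=1$ from $\omega$ in both directions until it first meets $\mathcal L$. We call $\lambda$ *good* if this gives an arc from $0$ to $\gamma$. The argument of $f$ is strictly monotone along such an arc, and we denote its total variation by $2\pi\ell(\lambda)$.

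**Lemma 3.2.** *Near a good point $(\tau_0,\lambda_0)$ there is a holomorphic function $\hat\ell(\tau,\lambda)$ with $\rho_1^2=e^{2\pi i\hat\ell}$, for a suitable sign of $\sqrt R$. The nearby spectral points are given by $\operatorname{Im}\hat\ell=0$. They are all good, and $\ell=\hat\ell$ at them.*

*Proof.* Choose $\sqrt R$ so that $\arg f$ increases from $0$ to $1$. Put $\hat\ell=\frac1{2\pi i}\int d\log f$, integrating along the arc belonging to $(\tau_0,\lambda_0)$.

Near $z=0$ we have $\log f=w^{2m+1}$ in a coordinate $w$ depending holomorphically on the parameters. So the $4m+2$ rays of $\{|f|=1\}$ at $0$ move continuously. The rest of the half-arc from $0$ to $\omega$ is a compact regular level curve, and $|f(\omega)|=1$ at spectral points. By the implicit function theorem the half-arc persists. The other half is its image under $z\mapsto1-z$. ∎

**Lemma 3.3.** *If $\lambda\in\sigma$ is neither unitary nor a root of $R$, then it is good.*

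*Proof.* Here $|\rho_1|=1$ and $|\rho_\tau|\ne1$, so $|f|$ descends to the cylinder $\mathbb C/\mathbb Z$. Outside small disjoint discs about the zeros and poles of $f$, we have $\log|f|=a\operatorname{Im}z+O(1)$ with $a\ne0$. Thus the components of $\{|f|=1\}$ in the cylinder are compact, and the only lattice point on them is $0$.

The involution $z\mapsto-z$ of the cylinder has the fixed points $0$ and $\frac12$, and it reverses the level curve through $\frac12$. If this curve closed up without meeting $0$, it would contain a second fixed point, which is impossible. So it is a simple loop based at $0$.

By symmetry, the lift of this loop through $\frac12$ joins $-k$ to $k+1$ for some integer $k\ge0$. A simple loop winds at most once around the cylinder, so $k=0$. ∎

The unitary points are where minimality enters.

**Proposition 3.4.** *If $\omega$ is minimal, then every unitary $\lambda$ is good and $0<\ell(\lambda)<1$. In particular, it is not a closed gap.*

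*Proof.* *Step 1: the level graph.* The set $G=\{|f|=1\}$ is a graph on the torus $\mathbb C/\mathcal L$, with the single vertex $0$, of valence $4m+2$. The pull-back of the spherical metric by $f$ is doubly periodic, hence complete. So each component of $\{|f|\ne1\}$ in $\mathbb C$ is an unbranched covering of an open hemisphere, and is mapped onto it bijectively. The faces of $G$ are therefore hemispheres, and its edges are simple loops at $0$.

Orient the edges by increasing $\arg f$, and measure their lengths in units of $2\pi$. Each face has perimeter $1$. An edge of length $1$ would be the whole boundary of both adjacent faces, making the surface a sphere. So all lengths lie in $(0,1)$. An edge of homology class $\Omega$ and length $t$ has $\rho_\Omega^2=e^{2\pi it}\neq1$. Hence $\Omega$ is non-zero, and so primitive.

Each point $\delta/2\notin\mathcal L$, with $\delta\in\mathcal L$, lies on an edge. By symmetry it is the midpoint of that edge, whose class is therefore congruent to $\delta$ modulo $2\mathcal L$. Any two edges have intersection number $0$ or $\pm1$. It follows that the classes of edges are, up to sign, exactly three vectors $\Omega_1,\Omega_2,\Omega_3$ with sum zero, any two of which form a basis.

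Write $\rho_{\Omega_j}^2=e^{2\pi it_j}$ with $0<t_j<1$. After changing all three signs if necessary, $t_1+t_2+t_3=1$. Edges of class $\Omega_j$ have length $t_j$, and edges of class $-\Omega_j$ have length $1-t_j$. The boundary of a face is coherently oriented, has class $0$ and has length $1$. Hence each face is a bigon with classes $\Omega_j,-\Omega_j$, or a triangle with classes $\Omega_1,\Omega_2,\Omega_3$.

*Step 2: deformation.* For any positive $t_1,t_2,t_3$ with sum $1$, we can therefore glue hemispheres in the same pattern with the new edge lengths. This gives a spherical torus with one cone point of angle $(4m+2)\pi$. Its marked conformal structure is continuous in $(t_j)$, since nearby tori are related by bi-Lipschitz maps with constants close to $1$.

The developing map of this torus has unimodular multipliers. Its only critical points are the lattice points, where its local degree is $2m+1$. So its Schwarzian derivative equals $-2(m(m+1)\wp-\lambda')$ for the new lattice and some $\lambda'$. The corresponding shifts are diagonalisable with unimodular eigenvalues. They are not all $\pm I$, so $\lambda'$ is unitary.

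By Lemma 2.1, no lattice in this family is rectangular. Hence the three pairs of minimal half-periods are the same throughout the family.

*Step 3: degeneration.* Take $t_1=\varepsilon$ and $t_2=t_3=(1-\varepsilon)/2$. There is at least one edge of class $\Omega_1$, and we call such edges short. On each face, let $d$ be the spherical distance to the nearest corner. This defines a $1$-Lipschitz function on the torus, and its level set $\{d=r\}$ has length at most $(4m+2)\pi r$.

Two corners of a face are either joined by a short edge or lie at distance $\pi(1-\varepsilon)>2$. So any closed curve in $\{d<1\}$ has class in $\mathbb Z\Omega_1$. A closed curve of class $\delta\notin\mathbb Z\Omega_1$ must therefore reach $\{d\ge1\}$. It must also meet a short edge, where $d\le\pi\varepsilon$.

Multiply the spherical length element by $1/d$ on $\{\pi\varepsilon<d<1\}$ and by $0$ elsewhere. Put $\Lambda=\log(1/\pi\varepsilon)$. Each such curve now has length at least $\Lambda$, and the total area is at most $(4m+2)\pi\Lambda$. The extremal length of the class $\delta$ thus satisfies
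$$\frac{|\delta|^2}{\operatorname{area}(\mathbb C/\mathcal L)}\ge\frac{\Lambda}{(4m+2)\pi}.$$
For a shortest lattice vector the left side is at most $2/\sqrt3$. So for small $\varepsilon$ the shortest vectors are $\pm\Omega_1$, and $\Omega_1/2$ is minimal.

The same argument applies to $\Omega_2$ and $\Omega_3$. By Step 2, the minimal half-periods of the original lattice are exactly $\pm\Omega_j/2$. The $\Omega_j$ are distinct modulo $2\mathcal L$, so the edge through $\omega$ has class $\pm\gamma$. It joins $0$ to $\gamma$, and its length lies in $(0,1)$. ∎

**Lemma 3.5.** *If $\omega$ is minimal, then no closed gap is a root of $R$.*

*Proof.* By Lemma 2.1 we may assume that $\mathcal L$ is not rectangular. Then $\omega$ stays minimal for nearby $\tau$. Suppose that $D_1=R=0$ at $(\tau_0,\lambda_0)$, and let $Z$ be a local branch of the curve $D_1=0$ through this point.

If $A_\tau$ is not constant on $Z$, then by the open mapping theorem it takes values in $(-1,1)$ at nearby points of $Z$. These are unitary closed gaps, contrary to Proposition 3.4.

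So $A_\tau\equiv\pm1$ on $Z$. Since $D_\tau\ne0$ there, (2.1) gives $R\equiv0$ on $Z$. Then $D_1$ vanishes on a whole irreducible component of the curve $R=0$. As $R$ has a constant leading coefficient, this component projects onto the upper half-plane. At $\tau=i$ this contradicts Lemma 2.1. ∎

*Proof of Theorem 3.1.* For $\tau\in\mathcal D$, all points of $\sigma$ with $R\ne0$ are good, by Lemma 3.3 and Proposition 3.4. Fix $t\ge1$, and let $Z_t(\tau)$ be the set of those with $\ell=t$. We count them with their multiplicities as zeros of $\hat\ell-t$.

*The count does not depend on $\tau\in\mathcal D$.* On $Z_t(\tau)$ we have $A_1^2=\cos^2\pi t$, and also $D_1=0$ if $t$ is an integer. A finite limit of such points, with $\tau$ converging in $\mathcal D$, has $R\ne0$. This follows from (2.1) if $t\notin\mathbb Z$, and from Lemma 3.5 if $t\in\mathbb Z$. By Lemma 3.2 the limit has $\ell=t$, and the local count near it is constant.

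Along any compact path in $\mathcal D$, (2.2) provides arbitrarily large circles on which $A_1^2\ne\cos^2\pi t$. The count inside each of these circles is constant along the path. Since $\mathcal D$ is path connected, the claim follows.

*The count equals one for $\tau=i$.* Here $\sigma$ is real and $R\le0$ on it. So $|f|=1$ on the real axis, and the arc defining $\ell$ is $[0,1]$. Inside this interval $f=1$ exactly at the zeros of $s$. Thus $s$ has $\lceil\ell\rceil-1$ zeros in $(0,1)$.

The closed gaps $\mu_1<\mu_2<\cdots$ are the values of $\lambda$ for which $s\in L^2(0,1)$. They are the eigenvalues of the singular Sturm–Liouville problem (1.1) on $(0,1)$, which has discrete spectrum. By the oscillation theorem [23], the number of zeros of $s$ in $(0,1)$ equals the number of $\mu_k<\lambda$. Hence $\ell<1$ below $\mu_1$, $\ell(\mu_k)=k$, and $k<\ell<k+1$ between $\mu_k$ and $\mu_{k+1}$.

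By [12, Theorem 2.1], $\mu_k$ is the $(m+k)$-th gap. So $A_1(\mu_k)=(-1)^{m+k}$, $A_1$ maps $[\mu_k,\mu_{k+1}]$ bijectively onto $[-1,1]$ with $A_1'\ne0$ inside, and $\mu_k$ is a double zero of $A_1^2-1$. Thus $\ell$ takes each value $t\ge1$ once, with multiplicity one.

*Conclusion.* For every $\tau\in\mathcal D$ the set $Z_t(\tau)$ is a single point, which we denote by $\lambda(m+t)$, and $\partial_\lambda\hat\ell\ne0$ there. By Lemma 3.2 and the implicit function theorem, this point is analytic in $(t,\tau)$, and $\sigma$ is a single regular arc near it. We have $A_1=\pm\cos\pi t$ with a constant sign, and the case $\tau=i$ shows that the sign is $(-1)^m$.

By Lemma 3.5, the closed gaps are exactly the good points with integer $\ell$. They are simple because $2\sqrt R\,D_1=\rho_1-\rho_1^{-1}$ and $\partial_\lambda\hat\ell\neq0$.

Finally, a bounded set meets only finitely many components of $\sigma\setminus\{A_1^2=1\}$, and the integer part of $\ell$ is constant on each of them. Hence $\lambda(t)\to\infty$. ∎

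**Remark 3.6.** By Lemma 3.5 and (2.1), for minimal $\omega$ exactly one spectral arc ends at each simple root of $R$. So the tripod of [12, Theorem 3.10] cannot occur at such a root for any $m$. Theorem 3.1 also shows that the eigenvalues on $(0,1)$, whose continuation in $\tau$ was studied by Takemura [22], never collide on $\mathcal D$.

## 4 Closed gaps for large $m$

Let $T$ be the continuum of least capacity containing $e_1,e_2,e_3$, known as the Chebotarev continuum. We use the following classical facts [15]. The set $T$ lies in the convex hull of the $e_j$, and consists of three analytic arcs $T_j$ joining a point $E_*$ to $e_j$. The arc $T_j$ reduces to a point exactly when $e_j$ lies on the segment between the other two, that is, when $\mathcal L$ is rectangular with diagonal $\delta_j$. The Green function of the complement of $T$ is
$$\operatorname{Re}\int_{E_*}^x\sqrt{\frac{x-E_*}{(x-e_1)(x-e_2)(x-e_3)}}\,dx .$$
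So the equilibrium measure of $T_j$ is
$$\alpha_j=\frac1\pi\int_{T_j}\left|\frac{x-E_*}{(x-e_1)(x-e_2)(x-e_3)}\right|^{1/2}|dx|,\qquad \alpha_1+\alpha_2+\alpha_3=1 .$$

**Theorem 4.1.** *Formula (1.2) holds for every lattice and every primitive period $\gamma=2\omega$. The limit is positive if and only if $\omega$ is not minimal. Consequently, all closed gaps lie on the infinite arc for every $m$ if and only if $\omega$ is minimal.*

For minimal $\omega$ both sides of (1.2) vanish, the left one by Theorem 3.1. Put
$$\nu=\sum_j\alpha_j|\gamma\wedge\delta_j| .$$
If $\omega$ is not minimal, the three numbers $|\gamma\wedge\delta_j|$ are positive, and one is the sum of the other two. In the rectangular case, the two belonging to the sides are not both $1$. Hence $\nu>1$, and we have to prove that $N_m/m\to\nu-1$.

Put $\kappa=\sqrt{m(m+1)}$ and $\lambda=\kappa^2E$. Then (1.1) becomes $\psi''=\kappa^2(\wp-E)\psi$. Consider the quadratic differential
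$$q_E=(\wp(z)-E)\,dz^2=\frac{(x-E)\,dx^2}{4(x-e_1)(x-e_2)(x-e_3)},\qquad x=\wp(z).$$
By *trajectories* we mean the curves on which $\operatorname{Re}\sqrt{q_E}=0$. The closed trajectories around $z=0$ have length $2\pi$ and fill a maximal half-infinite cylinder $\mathcal C$ in the torus.

**Lemma 4.2.** *For each $E$, one of the following holds.*

(a) *$\mathcal C$ is dense, and $E=E_*$.*

(b) *The complement of $\overline{\mathcal C}$ is a cylinder of non-contractible closed trajectories of length at most $\pi$.*

(c) *The complement of $\overline{\mathcal C}$ is a flat torus slit along a segment of a trajectory.*

*Proof.* We work in the $x$-sphere, where the image $\mathcal C'$ of $\mathcal C$ has circumference $\pi$. If $E=e_j$, the trajectories are confocal ellipses with foci at the other two roots, and we have (a) or (b).

Otherwise $E$ is a simple zero, from which three trajectories issue. It lies on $\partial\mathcal C'$, since a boundary consisting only of a segment between two poles would enclose the whole sphere. So $\partial\mathcal C'$ consists of trajectories from $E$ to poles and at most one loop at $E$. If there is no loop, then $\mathcal C'$ is dense.

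If there is a loop and the third trajectory leaves on the side of $\infty$, that trajectory belongs to $\partial\mathcal C'$ and ends at a pole. The loop then bounds a disc containing the other two poles, which lifts to the cylinder in (b).

If the third trajectory leaves on the other side, the loop encloses all three poles. Its interior lifts to a torus with one hole. The boundary consists of two trajectories of length $\pi$, meeting at interior angles $2\pi$. Gluing them together gives a flat torus without singularities, which is (c).

By Strebel's uniqueness theorem [21, §23], $\mathcal C$ is dense for exactly one $E$. The formula for the Green function shows that this value is $E_*$. ∎

In case (c), $\sqrt{q_E}$ is single-valued outside $\overline{\mathcal C}$. We denote its periods by $\Pi_E(\delta)$, $\delta\in\mathcal L$. They form a lattice.

Let $h(E)$ and $\pi p(E)$ be the infima of $\int|\operatorname{Re}\sqrt{q_E}|$ and $\int|\sqrt{q_E}|$, respectively, over closed curves in the punctured torus homotopic to a simple curve of class $\gamma$. We use these standard facts [8, 13, 21]:

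- $h$ and $p$ are continuous in $E$;
- a closed curve transverse to the trajectories realises $h$;
- a closed geodesic realises $\pi p$, and any two homotopic ones bound a flat cylinder.

The statements for compact surfaces apply after cutting $\mathcal C$ along a closed trajectory and doubling.

**Lemma 4.3.** *For any primitive $\gamma$, the set $\Gamma$ of those $E$ for which $q_E$ has a closed trajectory of class $\gamma$ is a simple analytic arc from $E_*$ to $\infty$. We have $\{h=0\}=\Gamma\cup\{E_*\}$. Along $\Gamma$ the function $p$ increases from $\nu$ to $\infty$, and it extends to a holomorphic function $P$ near $\Gamma$ with $P'\ne0$. For large $E$,*
$$P(E)=\frac1\pi\int_{z_0}^{z_0+1}\sqrt{E-\wp(z)}\,dz=\frac{\sqrt E}{\pi}+O(E^{-1/2}). \tag{4.1}$$

*Proof.* In case (a), $h=0$. In case (b), a curve of class $\gamma$ must cross the cylinder unless its core has class $\pm\gamma$.

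In case (c), suppose that $\delta$ is primitive and $\operatorname{Re}\Pi_E(\delta)\neq0$. Shrink the slit by a diffeomorphism of the flat torus preserving each trajectory, until it misses a closed geodesic of class $\delta$. Pulling this geodesic back gives a closed transversal of class $\delta$ outside $\overline{\mathcal C}$. If instead $\operatorname{Re}\Pi_E(\delta)=0$, there are closed trajectories of class $\delta$. So $h=|\operatorname{Re}\Pi_E(\gamma)|$ in case (c), and the description of $\{h=0\}$ follows.

A closed trajectory persists as a closed geodesic when $E$ varies slightly. Its period $\pm i\pi P(E)$ is holomorphic in $E$, and $\Gamma$ is locally given by $\operatorname{Im}P=0$. In the $x$-sphere, a generic such trajectory separates two of the $e_j$ from $E$, $\infty$ and the third. Up to a constant factor,
$$P'(E)=\oint\frac{dx}{\sqrt{(x-E)(x-e_1)(x-e_2)(x-e_3)}} .$$
This is a primitive period of a holomorphic differential on an elliptic curve, or a non-zero residue if $E$ equals the third root. So $P'\neq0$.

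Thus $\Gamma$ is a closed one-dimensional submanifold of $\mathbb C\setminus\{E_*\}$, and $p$ is strictly monotone on its components. For large $E$ there is a closed geodesic near the line $z_0+\mathbb R$. This gives (4.1) and $p=|P|$, so $\Gamma$ has exactly one end at infinity. No component has both ends at $E_*$, because $p$ is continuous there. Hence $\Gamma$ is a single arc from $E_*$ to $\infty$.

It remains to compute $p(E_*)$. The punctured torus retracts, without increasing lengths, onto the graph $\wp^{-1}(T)$, whose edges have lengths $\pi\alpha_j$. If $\alpha_j>0$, the ray $\{te_j:t\ge1\}$ meets $T$ only at $e_j$, since $e_1+e_2+e_3=0$. Its preimage is a simple loop at the puncture, dual to the $j$-th edge.

For rectangular and hexagonal lattices this loop is the segment $[0,\delta_j]$. Any other lattice can be deformed to the hexagonal one through acute triangles, so the loop is always isotopic to that segment. A curve of class $\gamma$ crosses these segments at least $|\gamma\wedge\delta_j|$ times, with equality for a straight curve. Hence $p(E_*)=\nu$. ∎

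Each point of type (b) lies on the arc $\Gamma$ belonging to some primitive vector. So the points of type (c) with $h>0$ are dense in $\mathbb C$.

The next lemma is a WKB estimate.

**Lemma 4.4.** *Let $E_0$ be of type (c), and let $\delta$ be primitive with $\operatorname{Re}\Pi_{E_0}(\delta)>0$. For large $m$ and $E$ near $E_0$, the shift $M_\delta$ has an eigenvalue*
$$\exp\big(\kappa\Pi_E(\delta)+O(1)\big),$$
*where the error is holomorphic in $E$ and bounded uniformly in $m$. The same holds for $\delta=\tau,\tau\pm1$, uniformly for large $E$ in a narrow sector about $\mathbb R_+$.*

*Proof.* Let $z(t)$, with $z(t+1)=z(t)+\delta$, be a transversal as constructed above. In the sector take a straight line. Put $Q=\wp-E$. In both cases $\operatorname{Re}(\sqrt Q\,\dot z)\ge a>0$, and $\frac{d}{dt}\sqrt Q$ is bounded, uniformly in $E$.

The substitution $\psi'/\psi=\kappa\sqrt Q+v$ gives
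$$\dot v+2\kappa\sqrt Q\,\dot z\,v=-\kappa\tfrac{d}{dt}\sqrt Q-\dot z\,v^2 .$$
On periodic functions with the supremum norm, the operator on the left has an inverse of norm at most $1/(2\kappa a)$. For large $\kappa$, the contraction principle gives a periodic solution $v=O(1)$, holomorphic in $E$. Integrating $\psi'/\psi$ over a period proves the claim. ∎

*Proof of Theorem 4.1.* Let $\omega$ be non-minimal. We regard $\sigma$ as a subset of the $E$-plane, and denote its unbounded component by $K_m$.

*Step 1: the limit set of $K_m$.* The functions $u_m=\kappa^{-1}\big|\log|\rho_1|\big|$ are subharmonic and vanish on $K_m$. By Gronwall's inequality they are locally bounded, uniformly in $m$. Since $K_m$ is connected and unbounded, Beurling's projection theorem [18] gives, on any fixed bounded set,
$$u_m(E)\le C\operatorname{dist}(E,K_m)^{1/2} \tag{4.2}$$
with $C$ independent of $m$. By Lemma 4.4, $u_m\to h$ on a dense set. As $h$ is continuous, it vanishes at every limit point of the sets $K_m$. So all these limit points lie in $\Gamma\cup\{E_*\}$.

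*Step 2: the spectrum along $\Gamma$.* On $\Gamma$ we have $p>\nu>1$, so all its points are of type (c). There $\Pi_E(1)=\pm i\pi P(E)$ is imaginary, and we fix the sign of $\Pi_E$ by $\operatorname{Re}\Pi_E(\tau)>0$. Lemma 4.4 then applies to $\tau$ and $\tau\pm1$.

In particular, $R\ne0$ near these points for large $m$, and we choose $\sqrt R$ so that $|\rho_\tau|>1$. The identity $\rho_{\tau-1}\rho_{\tau+1}=\rho_\tau^2$ shows that $\rho_{\tau\pm1}$ are also the large eigenvalues. Dividing $\rho_{\tau+1}$ by $\rho_\tau$, we obtain
$$\rho_1=e^{\pm i\pi n_m(E)},\qquad n_m=\kappa P+O(1). \tag{4.3}$$

Fix a small $r>0$, and let $V$ be the disc $|E-E_*|<r$. Choose $\varepsilon<r$ so that $V$ contains the part of $\Gamma$ with $p\le\nu+\varepsilon$. For small $\beta<\varepsilon$, $P$ maps a domain $U$ conformally onto the $2\beta$-neighbourhood of $[\nu+\varepsilon,\infty)$. We may assume that the rounded end of $U$ lies in $V$, and that $U$ is covered by finitely many of the sets in Lemma 4.4. Since $U$ is simply connected, (4.3) holds uniformly on it with one holomorphic function $n_m$.

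Let $U'\subset U$ correspond to the $\beta$-neighbourhood. By Cauchy's estimate, $dn_m/dP=\kappa+O(1)$ on $\overline{U'}$. Hence, for large $m$, $\sigma\cap\overline{U'}$ is a single unbounded arc $I_m$, which meets $\partial U'$ only at the rounded end.

The closed gaps on $I_m$ are the points where $n_m$ is an integer, and they are simple. Along $I_m$ the function $n_m$ increases from $\kappa(\nu+O(r))+O(1)$. By (4.1), $n_m=\sqrt\lambda/\pi+O(1)$ as $\lambda\to\infty$. So, for large $N$, the number of closed gaps on $I_m$ in the disc (2.3) is
$$N-\kappa\nu+O(\kappa r)+O(1), \tag{4.4}$$
where the last term is bounded independently of $m$ and $N$.

*Step 3: the rest of $K_m$.* The compact set $\partial V\setminus U'$ is disjoint from $\Gamma\cup\{E_*\}$. By Step 1 it misses $K_m$ for large $m$. Since $K_m$ is connected, it follows that
$$I_m\subset K_m\subset I_m\cup V .$$

Choose $E'\in V$ of type (c) with $h(E')>0$. Then $|A_1^2-1|\ge1$ at $E'$ for large $m$. As $K_m$ meets $V$, (4.2) gives
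$$|A_1^2-1|\le e^{2\kappa u_m}\le e^{C'\kappa\sqrt r}\qquad\text{for }|E-E'|\le4r,$$
with $C'$ independent of $r$ and $m$. By Jensen's formula, $V$ contains $O(\kappa\sqrt r)$ closed gaps.

Subtracting the closed gaps on $K_m$ from the total (2.3), we find
$$N_m=\kappa\nu-m+O(\kappa\sqrt r)+O(1).$$
Divide by $m$, let $m\to\infty$, and then let $r\to0$. ∎

**Example 4.5.** Take a rectangular lattice with half-periods $\omega_1\in\mathbb R_+$ and $\omega_3\in i\mathbb R_+$. Then $T=[e_3,e_1]$. Put $k^2=(e_2-e_3)/(e_1-e_3)$. For $\omega=a\omega_1+b\omega_3$ with coprime $a,b\ge1$, we get
$$\lim_{m\to\infty}\frac{N_m}m=\frac2\pi\big((a-1)\arcsin k+(b-1)\arccos k\big).$$
For the hexagonal lattice all $\alpha_j=1/3$. If $\gamma$ is the long diagonal of the rhombus with angle $\pi/3$, then $N_m\sim m/3$.

## 5 Intersection of the arcs in the $m=1$ case

**Theorem 5.1.** *Let $m=1$, $\omega_1\in\mathbb R_+$, $\omega_3\in i\mathbb R_+$ and $\omega=\omega_1+\omega_3$. The two spectral arcs intersect if and only if the lattice is square.*

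*Proof.* Put $\eta=\zeta(\omega)$ and $F(k)=\eta k-\omega\zeta(k)$. Define $k^*$ by $\wp(k^*)=x^*:=-\eta/\omega$. By [12, Propositions 3.3, 3.4], the spectrum consists of two disjoint regular arcs if $x^*\ne e_j$ for all $j$ and $\operatorname{Re}F(k^*)\ne0$. For the square lattice the arcs intersect and $\operatorname{Re}F(k^*)=0$ [12, Proposition 3.7].

Take $2\omega_1=1$ and $2\omega_3=ib$, so that $\gamma=1+ib$, and put $\phi=\arg\gamma$. It suffices to show that $x^*$ is never real and that $\operatorname{Re}F(k^*)$ is strictly monotone in $b$.

The numbers $a_j=-\zeta(\omega_j)/\omega_j$, $j=1,3$, are the mean values of $\wp$ on the lines $\omega_3+\mathbb R$ and $\omega_1+i\mathbb R$, respectively. So
$$e_3<a_1<e_2<a_3<e_1 .$$
Since $x^*=(a_1+iba_3)/\gamma$, we have $\arg(x^*-a_1)=\frac\pi2-\phi$ and $\arg(x^*-a_3)=\pi-\phi$. Thus $\operatorname{Im}x^*>0$, and
$$0<\arg(x^*-e_3)<\tfrac\pi2-\phi<\arg(x^*-e_2)<\pi-\phi<\arg(x^*-e_1)<\pi .$$
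Adding these bounds, we see that $\gamma^2\wp'(k^*)^2=4\gamma^2\prod_j(x^*-e_j)$ has argument in $(\frac{3\pi}2,\frac{5\pi}2)$. In particular,
$$\operatorname{Re}\big(\gamma\wp'(k^*)\big)\ne0. \tag{5.1}$$

The value $F(k^*)$ is unchanged when we rescale the lattice to $\mathbb Z+\tau\mathbb Z$, with $\tau=ib/\gamma$. In that normalisation $F=-Y/2$, where $Y=\partial_k\log\theta_1(\pi k|\tau)$. The heat equation for $\theta_1$ gives $4\pi i\,\partial_\tau Y=Y''+2YY'$. At the critical point $Y'=0$, and $Y''$ equals $-\gamma^3\wp'(k^*)$ in terms of the original lattice. As $d\tau/db=i/\gamma^2$, we obtain
$$\frac{d}{db}F(k^*)=\frac{\gamma\wp'(k^*)}{8\pi}.$$
By (5.1), its real part never vanishes. ∎

## 6 Concluding remarks

Theorems 3.1 and 4.1 determine exactly the lattices and half-periods for which the closed gaps behave as in the real case for all $m$. For a non-minimal half-period our result is only asymptotic. We have not determined $N_m$ for a given $m$, nor the first $m$ for which it is positive. By the rhombic case of [12], this first value can exceed $1$. It is natural to ask whether $N_m-(\nu-1)m$ stays bounded.

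## References

1. Chai C.-L., Lin C.-S., Wang C.-L., Mean field equations, hyperelliptic curves and modular forms: I, *Camb. J. Math.* **3** (2015).
2. Chen Z., Fu E., Lin C.-S., Spectrum of the Lamé operator and application, I: deformation along Re τ = 1/2, *Adv. Math.* **383** (2021).
3. Chen Z., Fu E., Lin C.-S., A necessary and sufficient condition for the Darboux–Treibich–Verdier potential with its spectrum contained in ℝ, arXiv:2001.11244.
4. Chen Z., Lin C.-S., Sharp nonexistence results for curvature equations with four singular sources on rectangular tori, *Amer. J. Math.* **142** (2020).
5. Chen Z., Lin C.-S., Spectrum of the Lamé operator and application, II: when an endpoint is a cusp, *Comm. Math. Phys.* **378** (2020).
6. Chen Z., Lin C.-S., Structure of critical points of multiple Green functions on flat torus and applications, arXiv:2610.07830.
7. Conway J.H., Sloane N.J.A., Low-dimensional lattices. VI, *Proc. Roy. Soc. London Ser. A* **436** (1992).
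8. Duchin M., Leininger C.J., Rafi K., Length spectra and degeneration of flat metrics, *Invent. Math.* **182** (2010).
9. Eremenko A., Mondello G., Panov D., Moduli of spherical tori with one conical point, *Geom. Topol.* **27** (2023).
10. Fu E., Spectrum of the Lamé operator along Re τ = 1/2: the genus 3 case, arXiv:2111.15059.
11. Gesztesy F., Weikard R., Picard potentials and Hill's equation on a torus, *Acta Math.* **176** (1996).
12. Haese-Hill W.A., Hallnäs M.A., Veselov A.P., On the spectra of real and complex Lamé operators, *SIGMA* **13** (2017), 049, arXiv:1609.06247.
13. Hubbard J., Masur H., Quadratic differentials and foliations, *Acta Math.* **142** (1979).
14. Ince E.L., Further investigations into the periodic Lamé functions, *Proc. Roy. Soc. Edinburgh* **60** (1940).
15. Kuz'mina G.V., Moduli of families of curves and quadratic differentials, *Proc. Steklov Inst. Math.* **139** (1982).
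16. Martínez-Finkelshtein A., Rakhmanov E.A., Critical measures, quadratic differentials, and weak limits of zeros of Stieltjes polynomials, *Comm. Math. Phys.* **302** (2011).
17. Magnus W., Winkler S., *Hill's equation*, Interscience, 1966 (for the standard facts on Hill discriminants used in Sections 2 and 3).
18. Ransford T., *Potential theory in the complex plane*, Cambridge University Press, 1995.
19. Rofe-Beketov F.S., On the spectrum of non-selfadjoint differential operators with periodic coefficients, *Soviet Math. Dokl.* **4** (1963).
20. Shapiro B., Takemura K., Tater M., On spectral polynomials of the Heun equation. II, arXiv:0904.0650.
21. Strebel K., *Quadratic differentials*, Springer, 1984.
22. Takemura K., Analytic continuation of eigenvalues of the Lamé operator, *J. Differential Equations* **228** (2006).
23. Weidmann J., *Spectral theory of ordinary differential operators*, Lecture Notes in Math. **1258**, Springer, 1987.
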